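\documentclass[reqno,11pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
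\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Sieving elliptic divisibility sequences with CM]{Sieving elliptic divisibility sequences with complex multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the terms of a CM elliptic divisibility sequence without prime factors up to $z$ have density $O((\log z)^{-c})$ for some $c>0$, the previous bound being $O(1/\log\log z)$. We also show that, for independent points on a CM curve, the greatest common divisor of the $n$th terms exceeds any fixed power of $n$ for almost all $n$. Thus the set of indices in Silverman's elliptic Ailon--Rudnick conjecture has density zero for these curves, although its function field analogue has positive density. Both results stem from the failure of the Erd\H{o}s--Wagstaff theorem on shifted prime divisors in imaginary quadratic fields. All results are unconditional.
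\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Little is known about the small prime factors of a typical term of a sparse integer sequence, even when the sequence has a divisibility structure. In this paper we exhibit a plentiful source of such factors for elliptic divisibility sequences with complex multiplication (CM). It bears on three problems, which we describe first.

\subsubsection*{Rough terms}
Let $E/\Q$ be an elliptic curve with a fixed integral Weierstrass equation, and let $P\in E(\Q)$ have infinite order. Write $b_n=b_n(P)$ for the positive integer whose square is the denominator of $x(nP)$. This is the \emph{elliptic divisibility sequence} (EDS) of $P$. When sieving it we rescale the equation so that $b_1=1$, and we put
$$
A(N,z)=\{n\leq N: p\mid b_n\implies p>z\}.
$$
For fixed $z$ this set has a limiting density, denoted by $M(\Pi_z)$, where $\Pi_z=\prod_{p\leq z}p$. Browning and Verzobio \cite{BV} have developed a sieve for strong divisibility sequences. For an EDS, as for the Fibonacci and Mersenne numbers, it yields
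\begin{equation}\label{eq:old}
\frac{1}{\log z}\ll M(\Pi_z)\ll \frac{1}{\log\log z}.
\end{equation}
Their computations with Mersenne numbers point to the lower bound being the true order. The upper bound only detects primes dividing a term which is itself at most $z$. As far as we know, it has not been improved for any of these sequences.

\subsubsection*{Common divisors}
Ailon and Rudnick \cite{AR} conjectured that $\gcd(2^n-1,3^n-1)=1$ infinitely often. Silverman \cite[Conjecture 1(b)]{Sil} made the analogous conjecture that
\begin{equation}\label{eq:AR}
\gcd(b_n(P_1),b_n(P_2))=\gcd(b_1(P_1),b_1(P_2))
\end{equation}
for infinitely many $n$, whenever $P_1,P_2\in E(\Q)$ are independent. Over function fields of characteristic zero more is true: the greatest common divisor has bounded degree, and \eqref{eq:AR} holds on a set of positive density. This is due to Silverman \cite[Theorem 8]{Sil} when the $j$-invariant is constant, which includes all CM curves. It was extended to varying $j$-invariant by Ghioca, Hsia and Tucker \cite[Proposition 4.3]{GHT}.

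\subsubsection*{Shifted prime divisors}
A prime $p$ with $p-1\mid n$ divides $a^n-1$ for every $a$ coprime to $p$. Such primes are too rare to be of use in a sieve. Indeed, Erd\H{o}s and Wagstaff \cite{EW} showed that the integers with a divisor $p-1>y$ have upper density tending to $0$ as $y\to\infty$, and Ford \cite{Ford} has determined the rate of decay. The elliptic counterpart of $p-1$ is the exponent $e_p$ of the group $E(\F_p)$, for $p$ a prime of good reduction. For CM curves, Freiberg and Pollack \cite{FP} have found the average order of magnitude of $\#E(\F_p)/e_p$. We are not aware of any work on the number of $e_p$ that divide a typical integer.

\medskip

The constant that governs our results is
$$
\rho=\tfrac32\log 2=1.0397\ldots,
$$
and what matters is that $\rho>1$. Our first theorem removes a logarithm from the upper bound in \eqref{eq:old}.

\begin{theorem}\label{thm:rough}
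Assume that $E$ has CM. Then there exists $c=c(E,P)>0$ such that
$$
\#A(N,z)\ll \frac{N}{(\log z)^c}
$$
for all $2\leq z\leq N$. In particular, $1/\log z\ll M(\Pi_z)\ll 1/(\log z)^{c}$.
\end{theorem}

Thus a power of $\log z$ is the correct scale for $M(\Pi_z)$. For the choice $z=\frac12(\log N)(\log\log N)$ studied in \cite{BV}, the upper bound for $\#A(N,z)$ drops from $N/\log\log\log N$ to $N/(\log\log N)^c$.

The prime factors that we construct can be made to divide several sequences at once. This has a consequence that one would not predict from the function field results.

\begin{theorem}\label{thm:gcd}
Assume that $E$ has CM and let $P_1,\dots,P_r\in E(\Q)$ be linearly independent, with $r\geq1$. For each $\ve>0$ there exists $c>0$ such that
$$
\log\gcd\left(b_n(P_1),\dots,b_n(P_r)\right)\geq(\log N)^{\rho-\ve}
$$
for all but $O(N/(\log N)^c)$ integers $n\leq N$.
\end{theorem}

\begin{corollary}
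Assume that $E$ has CM and let $P_1,P_2\in E(\Q)$ be independent. For any fixed $a>0$ we have $\gcd(b_n(P_1),b_n(P_2))>n^a$ for almost all $n$. In particular, the set of $n$ satisfying \eqref{eq:AR} has density $0$.
\end{corollary}

\begin{proof}
Take $\ve<\rho-1$ in Theorem \ref{thm:gcd}.
\end{proof}

This applies, for example, to the points $(-2,3)$ and $(2,5)$ on $y^2=x^3+17$. It does not contradict Silverman's conjecture, but it shows that the positive density version is false over $\Q$.

Behind both theorems lies the fact that the Erd\H{o}s--Wagstaff theorem fails for CM curves. Here we can determine the exact exponent.

\begin{theorem}\label{thm:normal}
Assume that $E$ has CM. Then there exists $t\in\NN$ such that
$$
\#\{p: e_p\mid tn\}=(\log n)^{\rho-1+o(1)},
$$
as $n\to\infty$ through a set of density $1$.
\end{theorem}

A factor such as $t$ is unavoidable, because of torsion in $E(\Q)$.

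The heuristic for these results is short. Let $K$ be the CM field and let $p$ split in $K$. The Frobenius endomorphism is an element $\pi\in K$ of norm $p$, and $E(\F_p)$ is the kernel of $\pi-1$. Thus $n$ kills $E(\F_p)$ as soon as $\pi-1$ divides $n$ in $\End(E)$. A typical $n$ has about $\frac12\log\log n$ split prime factors, each with four ideal divisors, and as many inert ones, each with two. It therefore has about $(\log n)^\rho$ divisors in $K$, against $(\log n)^{\log 2}$ in $\Z$. Each divisor has a chance of about $1/\log n$ of being one less than a prime.

There are two difficulties in making this rigorous. Firstly, most divisors of $n$ in $K$ have a large rational factor. Such moduli are too sparse to be detected by the Bombieri--Vinogradov theorem. Secondly, pairs of primes can only be bounded from above, so that a second moment argument succeeds only with some positive probability. We shall write $\pi-1=\kappa\delta\mu$, where $\kappa$ is fixed, $\delta$ is built from the smaller prime factors of $n$, and $\mu$ is built from those in a short block of larger primes. Each $\delta$ is treated individually, using zero density estimates. Since $\rho>1$, there is room for many blocks, and these give independent trials.

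Several of these ideas have precedents. Comparing the number of divisors with $\log n$ goes back to \cite{EW}, the use of divisors in $K$ to factor a CM sequence appears in work of Streng \cite{Streng}, and repeated trials of positive probability were used by Maier and Tenenbaum \cite{MT}.

We should be clear about what is not proved. We do not obtain the order of magnitude of $M(\Pi_z)$, and our exponent $c$ is small and unspecified. Nor does the method improve \eqref{eq:old} for Fibonacci numbers, Mersenne numbers or curves without CM (see Remark \ref{rem:limits}).

\medskip

The paper is arranged as follows. In Section \ref{sec:cheb} we state our main technical result, Theorem \ref{thm:main}, and prove the distribution estimate that it needs. Section \ref{sec:div} concerns the divisors $\delta$ and Section \ref{sec:blocks} the divisors $\mu$; the latter ends with the proof of Theorem \ref{thm:main}. We deduce Theorems \ref{thm:rough} and \ref{thm:gcd} in Section \ref{sec:eds}, and Theorem \ref{thm:normal} in Section \ref{sec:normal}.

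\section{Chebotarev sets}\label{sec:cheb}

Let $K$ be an imaginary quadratic field of class number one, with ring of integers $\OO$. We write $\Nm$ for the absolute norm, $\varphi(\fa)=\#(\OO/\fa)^\times$, and $K(\fa)$ for the ray class field modulo $\fa$. The letters $\fl,\fp,\fq$ denote prime ideals of $\OO$, and $\ell,p,q$ denote rational primes.

\begin{definition}\label{def:cheb}
Let $m$ be a positive multiple of $6\disc(K)$. Let $F/K$ be a finite Galois extension which contains $K(m)$ and is unramified outside $m$. Let $\pi_0\in\OO$ have prime norm not dividing $m$, and assume that
\begin{equation}\label{eq:val}
v_\fl(\pi_0-1)<v_\fl(m)\quad\text{for all $\fl\mid m$}.
\end{equation}
The associated \emph{Chebotarev set} $\cP$ consists of all $\pi\in\OO$ of prime norm such that $\pi\equiv\pi_0\bmod m$, and such that $(\pi)$ and $(\pi_0)$ have the same Frobenius class in $\Gal(F/K)$. We let $\kappa$ be a greatest common divisor of $\pi_0-1$ and $m$.
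\end{definition}

It follows from \eqref{eq:val} that $(\pi-1)/\kappa$ is an element of $\OO$ coprime to $m$, for every $\pi\in\cP$. Distinct units are incongruent modulo $m$, so that each prime ideal has at most one generator in $\cP$.

\begin{theorem}\label{thm:main}
Let $\cP$ be a Chebotarev set and let $\ve>0$. There exists $c>0$ such that the following holds for $2\leq z\leq N$. For all but $O(N/(\log z)^c)$ integers $n\leq N$, there are at least $(\log z)^{\rho-1-\ve}$ elements $\pi\in\cP$ with
$$
\pi-1\mid\kappa n\quad\text{and}\quad \exp\left((\log z)^{1-\ve}\right)<\Nm\pi\leq z.
$$
\end{theorem}

The proof occupies Sections \ref{sec:cheb}--\ref{sec:blocks}. Throughout these sections we put
$$
\eta=\min\left(\frac{\ve}{6},\frac1{200}\right),\qquad L=\log z,\qquad D=\exp(L^{1-2\eta}).
$$
Constants may depend on $\cP$ and $\ve$, and we may assume that $z$ is large.

We shall need two classical facts about the primitive finite order Hecke characters $\chi$ of a fixed number field. Let $Q,T\geq2$, and let $\chi$ run over those characters whose conductor has norm at most $Q$.
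\begin{itemize}
\item[(Z1)] There is a constant $C$ such that, for $\frac12\leq\beta\leq1$, the product $\prod_\chi L(s,\chi)$ has $O((QT)^{C(1-\beta)}(\log QT)^C)$ zeros with $\re s\geq\beta$ and $|\im s|\leq T$. (See Huxley \cite{Huxley} or Hinz \cite{Hinz}.)
\item[(Z2)] There is a constant $c_0>0$ such that this product has at most one zero with $\re s\geq1-c_0/\log QT$ and $|\im s|\leq T$. Such a zero $\beta_1$ is real. If it belongs to a character whose conductor has norm $Q_1$, then $1-\beta_1\gg_\xi Q_1^{-\xi}$ for every $\xi>0$. (See Weiss \cite[\S1]{Weiss} and Fogels \cite{Fogels}.)
\end{itemize}

Let $\vartheta>0$ be the proportion of $\Gal(F/K)$ that is taken up by the Frobenius class of $\pi_0$. For square-free $\fa$ coprime to $m$, define
$$
R(x;\fa)=\sum_{\substack{\pi\in\cP,\ \Nm\pi\leq x\\ \pi\equiv1\bmod\fa}}\log\Nm\pi-\frac{\vartheta x}{\varphi(\fa)}.
$$
The following is a Bombieri--Vinogradov estimate in which one factor of the modulus is not averaged.

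\begin{lemma}\label{lem:level}
There exist a constant $\lambda>0$ and a positive integer $B=B(z)\leq D^2$ with the following property. Let $\exp(L^{1-\eta})\leq x\leq z$, and let $\fd$ be square-free and coprime to $mB$, with $\Nm\fd\leq D$. Then
\begin{equation}\label{eq:level}
\sum_{\Nm\fe\leq x^\lambda}|R(x;\fd\fe)|\ll\frac{x}{\varphi(\fd)L^3},
\end{equation}
where $\fe$ runs over square-free ideals coprime to $m\fd$.
\end{lemma}

\begin{proof}
We first pass to Hecke characters. Let $\sigma\in\Gal(F/K)$ be a Frobenius element of $\pi_0$, with fixed field $F_0$. For square-free $\fa$ coprime to $m$, put $F_\fa=FK(m\fa)$, which is abelian over $F_0$. The field $F\cap K(m\fa)$ is unramified at the primes dividing $\fa$, and so it equals $K(m)$. Hence $\Gal(F_\fa/F)\cong(\OO/\fa)^\times$. Choose $\alpha\equiv\pi_0\bmod m$ with $\alpha\equiv1\bmod\fa$. The Artin symbol of $(\alpha)$ in $K(m\fa)/K$ agrees with $\sigma$ on $K(m)$, so that the two have a common extension $\sigma_\fa\in\Gal(F_\fa/F_0)$.

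Consider the degree one primes of $F_0$ which are coprime to $m\fa$ and have Artin symbol $\sigma_\fa$. They lie over the ideals $(\pi)$ with $\pi\in\cP$ and $\pi\equiv1\bmod\fa$. Moreover, the number of them over each such ideal is the index of $\langle\sigma\rangle$ in its centraliser, which is $1/(\vartheta[F:F_0])$. By orthogonality, for $\Nm\fa\leq x$ we obtain
\begin{equation}\label{eq:orth}
R(x;\fa)\ll\frac1{\varphi(\fa)}\sum_\chi|\Psi(x,\chi)|+x^{1/2}L^2.
\end{equation}
Here $\chi$ runs over the primitive Hecke characters of $F_0$ attached to $F_\fa/F_0$, and
$$
\Psi(x,\chi)=\sum_{\Nm\mathfrak n\leq x}\Lambda_{F_0}(\mathfrak n)\chi(\mathfrak n)-\mathbf 1_{\chi=1}\,x.
$$
Define the \emph{level} of $\chi$ to be the product $\ff$ of those $\fl\mid\fa$ above which $\chi$ ramifies. The group $\Gal(F_\fa/F_\ff)$ is generated by the inertia groups above $\fa/\ff$, and so $\chi$ is attached to $F_\ff/F_0$. It follows that there are $O(\Nm\ff)$ characters of level $\ff$, and that their conductors have norm $O((\Nm\ff)^{[F_0:K]})$.

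Apply (Z2) with $T=D^6$ to the characters whose level has norm at most $D^2$. If one of them has an exceptional zero $\beta_1$, let $B$ be the norm of its level. Otherwise put $B=1$.

The characters that occur in \eqref{eq:level} have level $\fd'\fe'$, with $\fd'\mid\fd$ and $\fe'\mid\fe$. The sum of $1/\varphi(\fe)$ over the multiples $\fe$ of a given $\fe'$ is $O(L^2/\Nm\fe')$. We take $\lambda\leq\frac14$. Since $D=x^{o(1)}$, the last term in \eqref{eq:orth} then makes an acceptable contribution. After a dyadic subdivision, it will be enough to prove that
$$
S(U)=\frac1U\sum_{\chi:\ U/2<\Nm\fe'\leq U}|\Psi(x,\chi)|\ll\frac{x}{L^6}
$$
for $1\leq U\leq2x^\lambda$.

There are $O(D^2U^2)$ characters in this sum. The explicit formula, truncated at height $T=(DU)^3$, gives
$$
S(U)\ll\frac xU\sum_\chi\sum_{\beta+i\gamma}x^{\beta-1}+D^2U\left(x^{1/2}+\frac xT\right)L^3,
$$
where the inner sum is over the zeros of $L(s,\chi)$ with $\beta\geq\frac12$ and $|\gamma|\leq T$. The last term is $O(xL^3/D)$. We choose $\lambda$ so small that $(QT)^C\leq x^{1/2}$ in (Z1). Dividing the zeros into strips of width $1/L$, we find that
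$$
\sum_\chi\sum_{\substack{\beta+i\gamma\\ \beta\leq1-\xi}}x^{\beta-1}\ll L^{C+1}x^{-\xi/2}
$$
for any $\xi\geq0$. If $U>D$, it suffices to take $\xi=0$. If $U\leq D$, then (Z2) accounts for every zero other than $\beta_1$ with some $\xi\gg1/\log D$. In this case $\xi\log x\gg L^\eta$, which is again sufficient.

Finally, since $\fd$ is coprime to $B$, the zero $\beta_1$ occurs only when $\Nm\fe'=B$. Its contribution is therefore $O(x^{\beta_1}/B)$. This is acceptable if $B>L^6$. If $B\leq L^6$, then $1-\beta_1\gg L^{-1/2}$ by (Z2), whence $x^{\beta_1}\ll x\exp(-L^{1/3})$.
\end{proof}

\section{Divisors of a random integer}\label{sec:div}

Let $\cQ$ be the set of primes $q\nmid B$ with
$$
\exp(L^\eta)<q\leq\exp(L^{1-3\eta}).
$$
Fewer than $L$ primes divide $B$, so that omitting them changes $\sum1/q$ by $o(1)$. For non-zero $\gamma\in\OO$, we put
$$
\fS(\gamma)=\prod_{\fl\mid\gamma}\left(1+\frac1{\Nm\fl}\right).
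$$

\begin{definition}\label{def:adm}
A finite set $\cD\subset\OO$ is \emph{admissible} if the following hold, where $C_0$ is a sufficiently large constant depending only on $K$.
\begin{enumerate}
\item Each $\delta\in\cD$ is a product of distinct primes of $\OO$ lying over $\cQ$, up to a unit, and $\Nm\delta\leq D$.
\item We have $\#\cD\geq L^{\rho(1-5\eta)}$.
\item We have $\sum_{\delta\neq\delta'}\fS(\delta-\delta')\leq C_0(\#\cD)^2$, the sum being over $\delta,\delta'\in\cD$.
\end{enumerate}
\end{definition}

Note that $\rho(1-5\eta)>1$, since $\eta\leq1/200$. The purpose of (3) is to control a singular series. The trivial bound $\fS\ll\log L$ would lose just too much.

We work in the usual probabilistic model, in which each prime $q$ is selected independently with probability $1/q$. Let $n_0$ be the product of the selected primes in $\cQ$. Fix a generator for each ideal of $\OO$, and let $\cD(n_0)$ be the set of generators of the ideals dividing $n_0$.

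\begin{lemma}\label{lem:adm}
There exists $c>0$ such that $\cD(n_0)$ is admissible with probability $1-O(L^{-c})$.
\end{lemma}

\begin{proof}
Write $\cD=\cD(n_0)$. Let $\omega_1$ and $\omega_2$ be the numbers of split and inert primes dividing $n_0$. Each is a sum of independent indicator variables, with mean $\frac12(1-4\eta)\log L+O(1)$. By Chernoff's inequality, with probability $1-O(L^{-c})$ both lie between $\frac12(1-5\eta)\log L$ and $\log L$. In this case
$$
\#\cD=4^{\omega_1}2^{\omega_2}\geq L^{\rho(1-5\eta)}\quad\text{and}\quad n_0^2\leq\exp(4L^{1-3\eta}\log L)\leq D,
$$
so that (1) and (2) hold.

Turning to (3), we claim that
\begin{equation}\label{eq:trunc}
\fS(\gamma)\ll\sum_{\substack{\fe\mid\gamma\\ \Nm\fe\leq L^3}}\frac1{\Nm\fe}
\end{equation}
whenever $0<\Nm\gamma\leq4D$. Such a $\gamma$ has at most $L$ prime factors. Hence $\fS(\gamma)\ll\fS(\fg)=\sum_{\fe\mid\fg}1/\Nm\fe$, where $\fg$ is the product of the $\fl\mid\gamma$ with $\Nm\fl\leq L$. Now
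$$
\sum_{\fe\mid\fg}\frac{\log\Nm\fe}{\Nm\fe}\leq\fS(\fg)\sum_{\Nm\fl\leq L}\frac{\log\Nm\fl}{\Nm\fl}=\fS(\fg)(\log L+O(1)).
$$
Thus the divisors with $\Nm\fe>L^3$ make up at most half of $\fS(\fg)$, and the claim follows.

Let $\Nm\fe\leq L^3$, so that $\fe$ is coprime to $n_0$. Let $H_\fe$ be the ray class group modulo $\fe$, which has order at least $\varphi(\fe)/6$. If $\delta\equiv\delta'\bmod\fe$, then $(\delta)$ and $(\delta')$ have the same class in $H_\fe$. By orthogonality,
\begin{equation}\label{eq:coll}
\frac{\#\{(\delta,\delta')\in\cD^2:\delta\equiv\delta'\bmod\fe\}}{(\#\cD)^2}\leq\frac{6}{\varphi(\fe)}+X_\fe,
\end{equation}
where
$$
X_\fe=\frac1{\#H_\fe}\sum_{\substack{\chi\in\widehat H_\fe\\ \chi\neq1}}\prod_{\fq\mid n_0}a_\chi(\fq),\qquad a_\chi(\fq)=\left|\frac{1+\chi(\fq)}2\right|^2=\frac{1+\re\chi(\fq)}{2}.
$$
We have $0\leq a_\chi(\fq)\leq1$. If $(q)=\fq\bar\fq$ is split, then $a_\chi(\fq)a_\chi(\bar\fq)\leq\frac12(a_\chi(\fq)+a_\chi(\bar\fq))$. By independence, it follows that
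$$
\mathbb E\prod_{\fq\mid n_0}a_\chi(\fq)\leq\exp\Bigg(-\frac14\sum_{\Nm\fq\in\cQ}\frac{1-\re\chi(\fq)}{\Nm\fq}\Bigg).
$$
The primes in $\cQ$ exceed $\exp(L^\eta)$, while $\Nm\fe\leq L^3$. The Siegel--Walfisz theorem for $K$ \cite{Mitsui} therefore shows that the sum on the right is $(1-4\eta)\log L+O(1)$ for $\chi\neq1$. Hence $\mathbb E X_\fe\ll L^{-1/5}$. By Markov's inequality, we have
$$
\sum_{\Nm\fe\leq L^3}\frac{X_\fe}{\Nm\fe}\leq1
$$
with probability $1-O(L^{-1/6})$. When this and (1) hold, (3) follows from \eqref{eq:trunc} and \eqref{eq:coll}, since $\sum_\fe1/(\varphi(\fe)\Nm\fe)$ converges.
\end{proof}

\section{Sieving in independent blocks}\label{sec:blocks}

We shall use Selberg's sieve \cite[Chapter 7]{FI} in the following form. Let $X\geq y^{10}$. For each $\fl\nmid6$ with $\Nm\fl\leq y$, let $\Omega_\fl$ be a set of at most three residue classes modulo $\fl$. Then
\begin{equation}\label{eq:selberg}
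\#\{\mu\in\OO:\Nm\mu\leq X,\ \mu\notin\Omega_\fl\text{ for all }\fl\}\ll X\prod_\fl\left(1-\frac{\#\Omega_\fl}{\Nm\fl}\right).
\end{equation}
The only input here is that the number of $\mu$ with $\Nm\mu\leq X$ in a given class modulo $\fe$ is a constant times $X/\Nm\fe$, with error $O(X^{1/2})$.

Let $u\geq10$ be a constant that is sufficiently large in terms of the number $\lambda$ in Lemma \ref{lem:level}. Suppose that
\begin{equation}\label{eq:y}
\exp(L^{1-\eta})\leq y<y^{2u}\leq\exp(L^{1-\eta/2}).
\end{equation}
Let $\cM$ be the set of $\mu\in\OO$ for which $\Nm\mu$ is square-free, has no prime factor up to $y$, and lies in $(y^u,y^{2u}]$. Given an admissible set $\cD$, we put
$$
w(\mu)=\#\{\delta\in\cD:1+\kappa\delta\mu\in\cP\}\quad\text{and}\quad H=\frac{\#\cD}{\log y}.
$$
Note that $H\geq1$, by Definition \ref{def:adm}(2). This is where the inequality $\rho>1$ enters.

\begin{lemma}\label{lem:first}
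We have $\sum_{\mu\in\cM}w(\mu)/\Nm\mu\gg H$.
\end{lemma}

\begin{proof}
Fix $\delta\in\cD$ and $y^u\leq X\leq\frac12y^{2u}$, and put $x=X\Nm(\kappa\delta)$. Consider the $\pi\in\cP$ with $1.1x<\Nm\pi\leq1.9x$ and $\pi\equiv1\bmod\delta$, weighted by $\log\Nm\pi$. We sift out those for which $\pi-1$ is divisible by some $\fl\nmid m\delta$ with $\Nm\fl\leq y$. This is a sieve of dimension one, with density function $1/\varphi(\fe)$. By Lemma \ref{lem:level}, its remainders up to level $y^{\lambda u}$ have sum $O(x/(\varphi(\delta)L^3))$. Since $\lambda u$ is large, the fundamental lemma \cite[Chapter 6]{FI} shows that the surviving weight is $\gg x/(\varphi(\delta)\log y)$. As $\log x\ll\log y$, the number of surviving $\pi$ is $\gg X/(\log y)^2$.

For each of them, $\mu=(\pi-1)/(\kappa\delta)$ is coprime to $m$ and satisfies $X<\Nm\mu\leq2X$. The number of $\mu$ of this size which share a factor with $\delta$ is
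$$
\ll X\sum_{\fl\mid\delta}\frac1{\Nm\fl}\leq XL\exp(-L^\eta).
$$
The number for which $q^2\mid\Nm\mu$ for some $q>\sqrt y$ is $O(X/\sqrt y)$, since such a $\mu$ is divisible by one of at most three ideals of norm $q^2$. Both counts are negligible. For the remaining $\mu$, every prime ideal factor has norm greater than $y$, so that every prime factor of $\Nm\mu$ exceeds $\sqrt y$. Hence $\Nm\mu$ is square-free, and it follows that $\mu\in\cM$.

On summing over $\gg\log y$ dyadic values of $X$, we deduce that
$$
\sum_{\substack{\mu\in\cM\\ 1+\kappa\delta\mu\in\cP}}\frac1{\Nm\mu}\gg\frac1{\log y}.
$$
It remains to sum over $\delta\in\cD$.
\end{proof}

\begin{lemma}\label{lem:second}
We have $\sum_{\mu\in\cM}1/\Nm\mu\ll1$ and $\sum_{\mu\in\cM}w(\mu)^2/\Nm\mu\ll H^2$.
\end{lemma}

\begin{proof}
Let $y^u\leq X\leq y^{2u}$. By \eqref{eq:selberg}, the set $\cM$ has $O(X/\log y)$ elements of norm at most $X$. This gives the first bound.

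Let $\delta,\delta'\in\cD$, and suppose that $\mu\in\cM$ is such that $1+\kappa\delta\mu$ and $1+\kappa\delta'\mu$ both lie in $\cP$. These are primes of norm greater than $y$. For every $\fl\nmid m\delta\delta'$ with $\Nm\fl\leq y$, the element $\mu$ therefore avoids the classes
$$
0,\qquad-(\kappa\delta)^{-1},\qquad-(\kappa\delta')^{-1}
$$
modulo $\fl$. They are distinct unless $\fl\mid\delta-\delta'$, in which case there are two of them. Moreover, $\sum_{\fl\mid m\delta\delta'}1/\Nm\fl\ll1$. By \eqref{eq:selberg}, the number of such $\mu$ with $\Nm\mu\leq X$ is
$$
\ll\frac{X\,\fS(\delta-\delta')}{(\log y)^3}\quad\text{if $\delta\neq\delta'$},\qquad\ll\frac{X}{(\log y)^2}\quad\text{if $\delta=\delta'$}.
$$
Partial summation and Definition \ref{def:adm}(3) now yield
$$
\sum_{\mu\in\cM}\frac{w(\mu)^2}{\Nm\mu}\ll\frac{(\#\cD)^2}{(\log y)^2}+\frac{\#\cD}{\log y}\ll H^2,
$$
since $H\geq1$.
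\end{proof}

We can now show that a single block of primes succeeds with positive probability.

\begin{lemma}\label{lem:block}
There exists $c_1>0$ such that the following holds for all admissible $\cD$ and all $y$ satisfying \eqref{eq:y}. With probability at least $c_1$, the product of the selected primes in $(y,y^{2u}]$ is the norm of some $\mu\in\cM$ with $w(\mu)\geq c_1H$.
\end{lemma}

\begin{proof}
Let $\cM'=\{\mu\in\cM:w(\mu)\geq c_2H\}$. If $c_2>0$ is small enough, then Lemma \ref{lem:first} and the first part of Lemma \ref{lem:second} give $\sum_{\mu\in\cM'}w(\mu)/\Nm\mu\gg H$. By Cauchy's inequality and the second part of Lemma \ref{lem:second}, we obtain
$$
\sum_{\mu\in\cM'}\frac1{\Nm\mu}\gg1.
$$
If $k$ is the norm of an element of $\cM'$, then $k$ is a product of at most $2u$ distinct primes in $(y,y^{2u}]$. Thus at most $6\cdot2^{2u}$ elements have norm $k$. The probability that the selected primes in this interval have product $k$ is at least
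$$
\frac1k\prod_{y<q\leq y^{2u}}\left(1-\frac1q\right)\gg\frac1k.
$$
These events are disjoint, and the lemma follows on summing over $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put
$$
y_j=\exp\left((2u)^jL^{1-\eta}\right)\quad\text{and}\quad J=\left\lfloor\frac{\eta\log L}{2\log 2u}\right\rfloor,
$$
so that $y_0,\dots,y_{J-1}$ all satisfy \eqref{eq:y}. For $1\leq j\leq J$, let $n_j$ be the product of the selected primes in $(y_{j-1},y_j]$. Then $n_0,n_1,\dots,n_J$ are independent.

Condition on a value of $n_0$ for which $\cD=\cD(n_0)$ is admissible. The probability that the event in Lemma \ref{lem:block} fails for every block is at most $(1-c_1)^J$, which is bounded by a negative power of $L$. In view of Lemma \ref{lem:adm}, the following therefore holds with probability $1-O(L^{-c})$, for some $c>0$: there exist $1\leq j\leq J$ and $\mu\in\OO$ of norm $n_j>y_0^u$ such that
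$$
w(\mu)\geq c_1L^{\rho(1-5\eta)-1}\geq L^{\rho-1-\ve}.
$$

This event depends only on the selected primes up to $y_J$. Let $n$ be drawn uniformly from $[1,N]$, and put $v=\log N/\log y_J$. By the Kubilius model theorem \cite{Ten}, the set of primes $q\leq y_J$ dividing $n$ is within total variation distance $O(e^{-v}+N^{-1/2})$ of the set of selected primes up to $y_J$. Here $v\geq L^{\eta/2}$ and $N\geq z$. Thus the event holds for all but $O(N/L^c)$ integers $n\leq N$, where $n_0,\dots,n_J$ are now formed from the primes dividing $n$.

For such $n$, the elements $\pi=1+\kappa\delta\mu\in\cP$ counted by $w(\mu)$ are distinct. They satisfy $\pi-1\mid\kappa n$, because $\delta\mu\mid n_0n_j\mid n$. Finally, $y_0<\Nm\pi\leq4\Nm(\kappa)Dy_J\leq z$.
\end{proof}

\section{Elliptic divisibility sequences}\label{sec:eds}

Let $E/\Q$ have CM by the order $\Z+f\OO$ of $K$, so that $K$ has class number one. Let $\Delta_E$ be the discriminant of the Weierstrass equation, and put $m_0=|6f\disc(K)\Delta_E|$.

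By Deuring's theory \cite[Chapters 10 and 13]{Lang}, there is a Hecke character $\psi$ of $K$, with conductor dividing a power of $m_0$, which has the following properties. If $\fp$ has prime norm $p\nmid m_0$, then $\psi(\fp)$ is a generator of $\fp$ that lies in $\End(E)$ and reduces to the Frobenius endomorphism modulo $\fp$. In particular, $E(\F_p)$ is the kernel of $\psi(\fp)-1$. Moreover, for $\alpha\in\OO$ coprime to $m_0$, the unit $\psi((\alpha))/\alpha$ depends only on $\alpha$ modulo the conductor.

The factor $\kappa$ in Theorem \ref{thm:main} need not divide $n$. We shall use the Chebotarev condition to prevent it from contributing to the orders of our points.

\begin{proposition}\label{prop:ell}
Let $P_1,\dots,P_r\in E(\Q)$ be linearly independent, with $r\geq0$. There exists $t\in\NN$, and for each $\ve>0$ there exists $c>0$, such that the following holds for $2\leq z\leq N$. For all but $O(N/(\log z)^c)$ integers $n\leq N$, there are at least $\frac12(\log z)^{\rho-1-\ve}$ primes $p\nmid m_0$ with
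$$
\exp\left((\log z)^{1-\ve}\right)<p\leq z,\qquad e_p\mid tn,\qquad p\mid b_n(P_i)\text{ for $1\leq i\leq r$}.
$$
\end{proposition}

\begin{proof}
We first observe that the $P_i$ are independent over $\End(E)$. Indeed, suppose that $\sum\alpha_iP_i=O$. For any $\alpha\in\End(E)$, we add the relation $\sum\alpha\alpha_iP_i=O$ to its complex conjugate, and deduce that every $\alpha\alpha_i$ has trace zero. Hence $\alpha_i=0$ for all $i$. It follows that $(P_1,\dots,P_r)$ generates a Zariski dense subgroup of $E^r$.

We now use a special case of a theorem of Perucca \cite[Main Theorem 1]{Per}: if a point on an abelian variety over a number field generates a Zariski dense subgroup, then its reduction has order coprime to a given integer for a set of primes of positive Dirichlet density. Thus there is a prime $\fp_0$ of $K$, of prime norm $p_0\nmid m_0$, modulo which every $P_i$ has order coprime to $m_0$. (When $r=0$, any such prime will do.)

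Put $\pi_0=\psi(\fp_0)$. Let $\kappa$ generate the largest divisor of $\pi_0-1$ that is composed of primes dividing $m_0$, and put $t=f\Nm\kappa$. Let $m$ be a power of $m_0$ which satisfies \eqref{eq:val} and is divisible by $t$ and by the conductor of $\psi$. Let $F$ be obtained from $K(m)$ by adjoining the coordinates of all points in $E[m]$ and in the fibres $[m]^{-1}P_i$. Then $F/K$ is Galois and unramified outside $m$. These data define a Chebotarev set $\cP$, and $\kappa$ agrees with Definition \ref{def:cheb}.

Let $\pi\in\cP$ have norm $p$. Since $\pi\equiv\pi_0\bmod m$, we have $\psi((\pi))=\pi$. Next, the reduction of $P_i$ lies in $mE(\F_p)$ if and only if a Frobenius element at $(\pi)$ fixes a point of $[m]^{-1}P_i$. This depends only on the Frobenius class, and it holds at $\fp_0$, where $P_i$ has order coprime to $m$. Hence
\begin{equation}\label{eq:mdiv}
P_i\in mE(\F_p)\qquad(1\leq i\leq r).
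\end{equation}
Suppose now that $\pi-1\mid\kappa n$. Then
$$
\frac{tn}{\pi-1}=f\bar\kappa\cdot\frac{\kappa n}{\pi-1}\in f\OO\subset\End(E).
$$
Thus $tn$ kills the kernel of $\pi-1$, which is to say that $e_p\mid tn$. Since $t\mid m$, it follows from \eqref{eq:mdiv} that $nP_i$ reduces to $O$ modulo $p$. Hence $p\mid b_n(P_i)$.

At most two elements of $\cP$ have the same norm, and so the proposition follows from Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rough}]
Apply Proposition \ref{prop:ell} to the single point $P$, with $\ve=1/100$. Every $n\leq N$ outside the exceptional set has $p\mid b_n$ for some $p\leq z$. This proves the bound for $\#A(N,z)$, and the upper bound for $M(\Pi_z)$ follows on letting $N\to\infty$. The lower bound for $M(\Pi_z)$ is the one in \eqref{eq:old}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gcd}]
Apply Proposition \ref{prop:ell} with $z=N$ and with $\ve/3$ in place of $\ve$. Outside the exceptional set, the logarithm of the greatest common divisor is at least
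$$
\tfrac12(\log N)^{\rho-1-\ve/3}\cdot(\log N)^{1-\ve/3}.
$$
This exceeds $(\log N)^{\rho-\ve}$ once $N$ is large.
\end{proof}

\section{Exponents dividing a typical integer}\label{sec:normal}

It remains to prove an upper bound that matches Proposition \ref{prop:ell}. In this section we put $L=\log N$.

\begin{lemma}\label{lem:upper}
Fix $s\in\NN$ and $\ve>0$. For all but $o(N)$ integers $n\leq N$, there are at most $L^{\rho-1+3\ve}$ divisors $\gamma\in\OO$ of $sn$ such that $\gamma+1$ is a prime element of $\OO$.
\end{lemma}

\begin{proof}
Let $\tau(n,y)$ be the number of ideal divisors of $n$ whose norm has no prime factor greater than $y$. Call $n\leq N$ \emph{typical} if $q^2\nmid n$ for all $q>L$, and
\begin{equation}\label{eq:typ}
\tau(n,y)\leq(\log y)^\rho L^\ve\quad\text{for all $y\geq3$}.
\end{equation}
For $3\leq y\leq N$, the additive function $\log\tau(n,y)$ has mean $\rho\log\log y+O(1)$ and variance $O(\log L)$, by the Tur\'an--Kubilius inequality. We apply this at the points $y=\exp(L^{j/J})$ for $1\leq j\leq J=\lceil4/\ve\rceil$, with a permitted deviation of $\frac\ve2\log L$. Since $\tau(n,y)$ is increasing in $y$, it follows that all but $o(N)$ integers $n\leq N$ are typical. Note that \eqref{eq:typ} passes to the divisors of $n$.

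Let $n$ be typical, let $\gamma\mid sn$, and let $q$ be the largest prime factor of $\Nm\gamma$. By \eqref{eq:typ}, there are $O(L^{2\ve})$ divisors $\gamma$ which are units or have $q\leq L$. For the others we may write
$$
n=qk,\qquad\gamma=\gamma'\varpi,
$$
where $\gamma'\mid sk$, the prime factors of $\Nm\gamma'$ are less than $q$, and either $\Nm\varpi=q$ or $\varpi=q$.

Fix $\gamma'$ with $\Nm\gamma'\leq(sN)^2$, and let $L/2\leq Q\leq N$. We claim that the number of $\varpi$ with $Q<q\leq2Q$ and $\gamma'\varpi+1$ prime is
\begin{equation}\label{eq:twin}
\ll\frac{Q(\log L)^2}{(\log Q)^2}.
\end{equation}
When $\Nm\varpi=q$, this follows from \eqref{eq:selberg}, since $\varpi$ avoids two classes modulo each $\fl\nmid6\gamma'$ of norm at most $Q^{1/10}$. When $\varpi=q$, we apply Selberg's sieve to the integers in $(Q,2Q]$. For each prime $\ell\leq Q^{1/10}$, the prime $q$ avoids the class $0$ and the roots of the polynomial $\Nm(\gamma'X+1)$ modulo $\ell$. If $\gamma'\in\Z$, there is one such root for every $\ell\nmid\gamma'$. If $\gamma'\notin\Z$, there are two for every split $\ell\nmid\Nm(\gamma'(\gamma'-\bar\gamma'))$. In each case the sieve has dimension two. The excluded primes divide a non-zero integer of size $N^{O(1)}$, and so they cost a factor $O((\log L)^2)$. This proves the claim.

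We now sum over typical $n\leq N$, taking $Q$ to be a power of $2$. For each $Q$ there are at most $N/Q$ choices of $k$. By \eqref{eq:typ}, there are then $O((\log Q)^\rho L^\ve)$ choices of $\gamma'$. It follows from \eqref{eq:twin} that the number of relevant pairs $(n,\gamma)$ with $q>L$ is
$$
\ll NL^\ve(\log L)^2\sum_{1\leq j\leq2L}j^{\rho-2}\ll NL^{\rho-1+2\ve}.
$$
The lemma follows from Markov's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:normal}]
Let $t$ be given by Proposition \ref{prop:ell} with $r=0$. Taking $z=N$ there gives the lower bound $\frac12L^{\rho-1-\ve}$ for all but $o(N)$ integers $n\leq N$.

For the upper bound, let $p\nmid m_0$ satisfy $e_p\mid tn$. Suppose that $p$ splits in $K$, with Frobenius endomorphism $\pi$. The kernel of the separable isogeny $\pi-1$ is killed by $tn$, and so $\pi-1$ divides $tn$ in the endomorphism ring of the reduced curve. This ring is an order in $K$, whence $\pi-1\mid tn$ in $\OO$.

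Suppose next that $p$ is inert. Then $\#E(\F_p)=p+1$. By the Weil pairing, $\#E(\F_p)/e_p$ divides $p-1$, and so it is at most $2$. Hence $\pi-1\mid2tn$, where we take $\pi=-p$.

In either case $p$ gives rise to a divisor $\gamma$ of $2tn$ such that $\gamma+1$ is a prime element of $\OO$ lying over $p$. By Lemma \ref{lem:upper}, there are $O(L^{\rho-1+3\ve})$ such primes for all but $o(N)$ integers $n\leq N$. Since $\ve>0$ is arbitrary, and $\log n\sim L$ for almost all $n\leq N$, the theorem follows.
\end{proof}

\begin{remark}\label{rem:limits}
For Lucas sequences, the role of $\rho$ is played by $\log2<1$. The diagonal term in Lemma \ref{lem:second} then dominates, in accordance with the Erd\H{o}s--Wagstaff theorem. For curves without CM, the Frobenius endomorphisms do not lie in a fixed field, and we know of no substitute for the divisors $\delta$.

Even with CM, we do not expect the primes used here to give the true order of $M(\Pi_z)$. A heuristic large deviation calculation suggests that they are absent for a proportion of about $(\log z)^{-0.00067}$ of all $n$, namely those with fewer than $\log z$ divisors in $K$ composed of primes up to $z$. Reaching the exponent $1$ would seem to require primes at which $P$ generates a subgroup of unbounded index.
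\end{remark}

\begin{thebibliography}{99}

\bibitem{AR} N. Ailon and Z. Rudnick, Torsion points on curves and common divisors of $a^k-1$ and $b^k-1$. \emph{Acta Arith.} \textbf{113} (2004), 31--38.

\bibitem{BV} T. Browning and M. Verzobio, Strong divisibility sequences and sieve methods (with an appendix by S. Bettin). arXiv:2402.19301 (2024).

\bibitem{EW} P. Erd\H{o}s and S. S. Wagstaff, Jr., The fractional parts of the Bernoulli numbers. \emph{Illinois J. Math.} \textbf{24} (1980), 104--112.

\bibitem{Fogels} E. Fogels, \"Uber die Ausnahmenullstelle der Heckeschen $L$-Funktionen. \emph{Acta Arith.} \textbf{8} (1963), 307--309.

\bibitem{Ford} K. Ford, Integers divisible by a large shifted prime. \emph{Acta Arith.} \textbf{178} (2017), 163--180.

\bibitem{FP} T. Freiberg and P. Pollack, The average of the first invariant factor for reductions of CM elliptic curves mod $p$. \emph{Int. Math. Res. Not.} (2015), 11333--11350.

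\bibitem{FI} J. Friedlander and H. Iwaniec, \emph{Opera de cribro}. Amer. Math. Soc., 2010.

\bibitem{GHT} D. Ghioca, L.-C. Hsia and T. J. Tucker, A variant of a theorem by Ailon--Rudnick for elliptic curves. \emph{Pacific J. Math.} \textbf{295} (2018), 1--15.

\bibitem{Hinz} J. G. Hinz, \"Uber Nullstellen der Heckeschen Zetafunktionen in algebraischen Zahlk\"orpern. \emph{Acta Arith.} \textbf{31} (1976), 167--193.

\bibitem{Huxley} M. N. Huxley, The large sieve inequality for algebraic number fields. III. Zero-density results. \emph{J. London Math. Soc.} (2) \textbf{3} (1971), 233--240.

\bibitem{Lang} S. Lang, \emph{Elliptic functions}, 2nd ed. Springer, 1987.

\bibitem{MT} H. Maier and G. Tenenbaum, On the set of divisors of an integer. \emph{Invent. Math.} \textbf{76} (1984), 121--128.

\bibitem{Mitsui} T. Mitsui, Generalized prime number theorem. \emph{Jap. J. Math.} \textbf{26} (1956), 1--42.

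\bibitem{Per} A. Perucca, Prescribing valuations of the order of a point in the reductions of abelian varieties and tori. \emph{J. Number Theory} \textbf{129} (2009), 469--476.

\bibitem{Sil} J. H. Silverman, Common divisors of elliptic divisibility sequences over function fields. \emph{Manuscripta Math.} \textbf{114} (2004), 431--446.

\bibitem{Streng} M. Streng, Divisibility sequences for elliptic curves with complex multiplication. \emph{Algebra Number Theory} \textbf{2} (2008), 183--208.

\bibitem{Ten} G. Tenenbaum, Crible d'\'Eratosth\`ene et mod\`ele de Kubilius. In \emph{Number theory in progress}, Vol.~2, de Gruyter, 1999, 1099--1129.

\bibitem{Weiss} A. Weiss, The least prime ideal. \emph{J. reine angew. Math.} \textbf{338} (1983), 56--94.

\end{thebibliography}

\end{document}
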